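# Chaos at and below the Bolotin–Kozlov threshold in the generalized n-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolotin and Kozlov proved that a natural system with attracting singularities on a surface $D$ is chaotic if a weighted count $A$ of the singularities exceeds $2\chi(D)$. We settle the equality case $A=2\chi(D)$. This gives a necessary and sufficient condition for the orders of the singularities to force chaos, except on the sphere with $A<4$ and all orders less than 2. In that remaining case we prove chaos for an explicit range of orders. In particular, one singularity of any order on a torus forces chaos, and so do two centres in the plane of orders in $[1,2)$, unless both are Newtonian.

## 1. Introduction

### Setting

Let $D$ be a compact connected orientable surface, possibly with boundary, with a Riemannian metric $g$. Smooth means $C^\infty$. Let $\Delta=\{a_1,\dots,a_n\}$ be a set of interior points. The potential $V$ is smooth on $D\setminus\Delta$, and near $a_j$
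$$V=-\frac{f_j}{d(\cdot,a_j)^{\alpha_j}}+U_j,\qquad \alpha_j>0,\quad f_j(a_j)>0,$$
with $f_j,U_j$ smooth.

Fix an energy $h>\sup V$. The trajectories of $\frac12\|p\|^2+V$ with energy $h$ are reparametrized geodesics of the Jacobi metric $G=2(h-V)g$. We assume that $\partial D$ is geodesically convex for $G$. The system is called **chaotic** if its energy level contains a compact invariant set with positive topological entropy lying over $D\setminus\Delta$. Such a set contains no collisions.

Put $k_j=\lfloor 2/(2-\alpha_j)\rfloor$ if $\alpha_j<2$, put $k_j=\infty$ otherwise, and let
$$A=\sum_j\Big(2-\frac2{k_j}\Big).$$
A singularity is *weak* if $\alpha_j<1$, *Newtonian* if $\alpha_j=1$, and *regularizable* if $\alpha_j=2-2/k$ for an integer $k\ge2$. An *end* is a boundary component or a singularity with $\alpha_j\ge2$.

### Known results

**Theorem BK** (Bolotin–Kozlov [BK1]). *If $A>2\chi(D)$, the system is chaotic.*

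To my knowledge this is the best previous criterion valid for all metrics and potentials. Baranzini and Canneori [BC1] constructed explicit symbolic dynamics for orders in $[1,2)$, with at least three centres in the plane, five on the sphere, or one in positive genus. In [BC2] they treated two planar centres of order 2. All these cases satisfy the strict inequality, with $D$ a disc in the planar cases.

Outside that range there are non-integrability theorems [BK2, KT, MP], which do not give positive entropy. There are also chaotic examples on the torus with special potentials [DL].

Two questions are left open in [BK1].

* Does a weak singularity on the torus force positive entropy? This is asked there for $\frac12<\alpha_j<1$.
* On a closed surface with all $\alpha_j\in[1,2)$, does $\sum\alpha_j>2\chi(D)$ force chaos? The authors suspect that it does. We call this the Bolotin–Kozlov conjecture.

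### New results

**Theorem 1 (at the threshold).** *Suppose that $A=2\chi(D)$ and that at least one of the following holds:*

*(a) some singularity of order in $(1,2)$ is not regularizable;*

*(b) there are no ends, and some singularity is weak.*

*Then the system is chaotic.*

By the *spherical case* we mean that $D=S^2$, there are no ends, and $A<4$.

**Theorem 2 (sharpness).** *Fix $D$ and $\alpha_1,\dots,\alpha_n$, not in the spherical case. If neither Theorem BK nor Theorem 1 applies, then some system on $D$ with these orders is not chaotic.*

**Theorem 3 (below the threshold).** *Let $D=S^2$, $n\ge3$, and $\alpha_j<2$ for all $j$. The system is chaotic if $\alpha_1>1$, $\alpha_2\ge1$ and*
$$\Big(3\Big\lfloor\frac1{\alpha_1-1}\Big\rfloor+1\Big)(2-\alpha_3)<1. \tag{1}$$

For example, let $n=3$ and $1\le\alpha_2\le\alpha_1<\frac43$. Then $A<4$ for every $\alpha_3<2$. The conjecture predicts chaos when $\alpha_1+\alpha_2-2>2-\alpha_3$. Theorem 3 gives chaos when
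$$\alpha_1+\alpha_2-2\ge 7(2-\alpha_3).$$
There are non-chaotic examples whenever $\alpha_1+\alpha_2-2=2-\alpha_3$ (Section 6). So in this family the conjectured threshold is correct up to a constant factor.

**Corollary 4.**

1. *Every system on the torus with at least one singularity is chaotic.*
2. *Suppose that all $\alpha_j\in[1,2)$ and $\sum\alpha_j>2\chi(D)$. Then the system is chaotic, except possibly when $D=S^2$, $n=3$ and $\sum 1/k_j>1$. If all orders are equal, there is no exception.*
3. *In the Euclidean plane let $V=-\sum_{j=1}^2m_j|q-a_j|^{-\alpha_j}+U$, with $m_j>0$ and $U$ smooth and bounded above. If $\alpha_1,\alpha_2\in[1,2)$ are not both $1$, the system is chaotic for every $h>\sup V$.*

Part 1 answers the first question. The exception in part 3 is necessary, because of Euler's integrable two-centre problem. I do not prove the whole conjecture: the exceptional triples in part 2 that are not covered by Theorem 3 remain open.

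The proof in [BK1] passes to a branched cover and then ignores the cone points that remain there. Here those cone points produce the entropy. Section 3 adapts the principle that a gap in a family of minimal geodesics produces chaos, developed for smooth systems in [Ma, An, BR, GK]. We give a full proof because we must also exclude all collisions. Section 4 uses a different argument, a pigeonhole principle for the directions of shortest paths at a singularity.

## 2. Tools

From now on lengths refer to $G$ or to its lifts.

### Cone points

Consider a singularity of order $\alpha<2$. In $g$-normal coordinates $z=x+iy=re^{i\psi}$, the Gauss lemma gives $g=|dz|^2+b(z)(x\,dy-y\,dx)^2$ with $b$ smooth. Let $\rho$ be a suitable constant multiple of $r^{1-\alpha/2}$, and let $\varphi=(1-\alpha/2)\psi$. Then, as quadratic forms and for some $\delta>0$,
$$G=(1+O(\rho^\delta))(d\rho^2+\rho^2d\varphi^2),\qquad \varphi\in\mathbb R/\theta\mathbb Z,\qquad \theta=\pi(2-\alpha). \tag{2}$$
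We call this a *cone point* of angle $\theta$, and write $\theta_j=\pi(2-\alpha_j)$.

A branched covering of local degree $k$ changes the angle to $k\theta$. If $k\theta=2\pi$, the substitution $z=w^k$, $w=u+iv$, turns $G$ into
$$2k^2\big(f(w^k)+(h-U(w^k))|w|^{2k-2}\big)\big(|dw|^2+|w|^{2k-2}b(w^k)(u\,dv-v\,du)^2\big).$$
This metric is smooth, so we do not count such a point as a cone point. This is the generalized Levi-Civita regularization used in [BK1].

Take the universal cover of a punctured neighbourhood of a cone point, and add the vertex. A *sector* is the closed region in it between two non-crossing shortest paths from the vertex.

**Lemma 5.**

*(a) Along a path from the vertex that is shortest in the surface or in a sector, $\varphi$ has a limit at the vertex. We call this limit the direction of the path.*

*(b) Suppose that two such paths in a sector have directions differing by less than $\pi$. Then their concatenation can be shortened inside the sector, by a change arbitrarily near the vertex.*

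*(c) Suppose in (b) that a shortest path $e$ from the vertex divides the sector into two closed parts, each containing one of the two paths. Then the shorter path can be taken to be a path in the first part followed by a path in the second.*

*Proof.* (a) The distance to the vertex is $\rho(1+O(\rho^\delta))$. This also holds in a sector: move radially inward and, if a side is met, follow it. So a unit-speed shortest path $c$ has $\rho(c(t))=t+O(t^{1+\delta})$.

Let $v$ be the total variation of $\varphi\circ c$ on $[t/2,t]$. By (2) and Minkowski's inequality,
$$\big(t/2+O(t^{1+\delta})\big)^2+(tv/3)^2\le (t/2)^2(1+O(t^\delta)).$$
Hence $v=O(t^{\delta/2})$, which is summable over dyadic $t$.

(b) Let $\omega<\pi$ be the difference of the directions. Join the points at distance $t$ on the two paths by the chord of the flat model. Its length is $2t\sin(\omega/2)+o(t)<2t$. An excursion of the chord outside the sector can be replaced by a piece of a side, without increasing the length.

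(c) Replace the portion between the first and last points on $e$ by a piece of $e$. ∎

The lemma applies at smooth points as well. It shows that a shortest path cannot pass through a cone point of angle less than $2\pi$, or through a boundary corner of angle less than $\pi$.

We also use two standard facts about smooth surfaces with convex boundary. Shortest paths are geodesics, and a geodesic that touches the boundary at an interior time runs along it.

Since shortest paths have no corners, the following holds in a surface with convex boundary and cone angles less than $2\pi$.

**(N)** If two shortest paths from the same point meet again, at a point that is not the terminal point of both, then they coincide up to that point.

### Chains

Both constructions below use a surface $Y$ with a map $\Pi$ to the configuration space. The map $\Pi$ is a local isometry away from its branch points. There is also an isometry $\tau$ of $Y$ of infinite order with $\Pi\tau=\Pi$.

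An *itinerary* is a sequence of closed regions $Q_i\subset Y$, called *tiles*, and compact arcs $I_i\subset\partial Q_{i-1}\cap\partial Q_i$, called *gates*, for $i\in\mathbb Z$. Consecutive gates are disjoint. In both constructions:

* only finitely many triples $(Q_i,I_i,I_{i+1})$ occur up to powers of $\tau$, so itineraries modulo $\tau$ are sequences in a finite alphabet;
* any point of $I_i$ is joined to any point of $I_{i+1}$ by a shortest path in $Q_i$, and all these paths lie in a compact set.

A *chain* is a sequence of paths $c_i\subset Q_i$ from $x_i\in I_i$ to $x_{i+1}\in I_{i+1}$. It is *minimal* if it cannot be shortened by changing finitely many $c_i$ while remaining a chain with the same itinerary.

Equivalently, each $c_i$ is shortest in $Q_i$, and $(x_i)$ minimizes $\sum d_{Q_i}(x_i,x_{i+1})$ under finite changes. This is a closed condition. Every itinerary has a minimal chain: minimize over longer and longer intervals of indices and take a diagonal limit.

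**Lemma 6.** *Let $\Omega$ be a subshift of itineraries with positive entropy. Suppose that every minimal chain with itinerary in $\Omega$ is a geodesic avoiding $\Pi^{-1}(\Delta)$. Suppose also that this oriented geodesic determines its division into arcs and its itinerary. Then the system is chaotic.*

*Proof.* By the Arzelà–Ascoli theorem, these minimal chains modulo $\tau$ form a compact space. The shift on it factors onto $\Omega$, so it has positive entropy. So does its suspension under the continuous positive function $\operatorname{length}(c_0)$.

Uniform convergence of geodesics implies convergence of their velocities. Hence $\Pi$ maps the suspension continuously onto a compact invariant set of the geodesic flow of $G$, lying over the complement of $\Delta$.

This map is finite-to-one. Indeed, a unit vector has finitely many lifts over a given compact part of $Y$, and a lift determines the chain. Finite-to-one factor maps preserve entropy [Bo, Theorem 17].

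Finally, the change to physical time preserves positivity of entropy, by Abramov's formula and the variational principle. ∎

## 3. A torus with a cone point

**Proposition 7.** *Suppose that $D$ has no ends. Let $T\to D$ be a finite covering by a torus, branched at most over $\Delta$. Suppose that $T$ has at least one cone point and that all its cone angles are less than $2\pi$. Then the system is chaotic.*

*Proof.* Fix a cone point $p$. Let $F$ be the finite set of points of $T$ over $\Delta$ at which the metric is smooth.

**Step 1. An annulus around $p$.** This step follows Morse [Mo]. Let $\ell$ be the least length of a noncontractible loop in $T$. A noncontractible loop of length $\ell$ is a simple closed geodesic missing the cone points. Consider all loops of length $\ell$ in the free homotopy class of one of them.

Two distinct such loops are disjoint. Otherwise they bound a bigon, and exchanging its sides gives two loops in the class that have corners and total length $2\ell$. This is impossible.

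Cut $T$ along one of these loops. The family is now linearly ordered and compact, and it misses $p$. So it has a nearest member on each side of $p$. These members $\gamma^-,\gamma^+$ bound an annulus $\mathcal R$ containing $p$. Every loop in $\mathcal R$ homotopic to $\gamma^\pm$ has length at least $\ell$, with equality only for $\gamma^\pm$.

Let $\Sigma^\pm$ be shortest paths in $\mathcal R$ from $p$ to $\gamma^\pm$. They meet $\partial\mathcal R$ only at their terminal points, and do so orthogonally. By (N) they meet each other only at $p$. Parametrize $\Sigma=\Sigma^-\cup\Sigma^+$ by $[-1,1]$, with $p=0$ and $\pm1\in\gamma^\pm$.

Let $Y$ be the universal cover of $\mathcal R$, with deck generator $\tau$. Let $\Sigma_i=\tau^i\Sigma_0$ be the lifts of $\Sigma$, and let $p_i\in\Sigma_i$ be the lifts of $p$. Let $Q_i$ be the closed disc between $\Sigma_i$ and $\Sigma_{i+1}$.

**Step 2. A discrete action.** As in [Ba], define
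$$S(x,y)=d_{Q_0}(x,y)-\ell,\qquad x\in\Sigma_0,\ y\in\Sigma_1 .$$
This is a continuous function on $[-1,1]^2$. Put $B=\max|S|$. Then:

* **(S1)** $S(x,x)\ge0$, with equality exactly when $x=\pm1$.
* **(S2)** $S(x,y)+S(x',y')\le S(x,y')+S(x',y)$ whenever $x\le x'$ and $y\le y'$.
* **(S3)** There is $\mu>0$ such that $S(x,0)+S(0,y)\ge\mu+\min_z\big(S(x,z)+S(z,y)\big)$ for all $x,y$.

Property (S1) follows from Step 1. For (S2), paths in $Q_0$ from $x$ to $y'$ and from $x'$ to $y$ must meet, and we exchange their tails.

For (S3), take shortest paths from $x$ to $p_0$ in $Q_{-1}$ and from $p_0$ to $y$ in $Q_0$. The two angles between them at $p_0$ add up to less than $2\pi$, so one is less than $\pi$. Lemma 5(c) gives a strict gain, and compactness makes the gain uniform.

The *action* of a string $x_0,\dots,x_r$ is $\sum_{i<r}S(x_i,x_{i+1})$. By (S2), among all pairings of a list of first arguments with a list of second arguments, the increasing pairing has the least sum. This has two consequences.

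* **(R1)** The sum $\sum_{i=0}^r S(x_i,x_i)$ is at most the action plus $B$. To see this, add the pair $(x_r,x_0)$.
* **(R2)** Rearranging a string from $\mp1$ to $\pm1$ monotonically does not increase its action.

Let $J_\pm$ be the infimum of the actions of all finite strings from $\mp1$ to $\pm1$. By (R1) and (S1), $J_\pm\ge -B$.

Put $\varepsilon=\mu/6$. By (R2) there are monotone strings $w^\pm$ from $\mp1$ to $\pm1$ with action at most $J_\pm+\varepsilon$. Let $M$ bound their numbers of terms.

Choose $\eta\in(0,1)$ so that $|S(x,y)|\le\varepsilon$ whenever $x,y$ are within $\eta$ of the same endpoint of $[-1,1]$. Let $\kappa=\min_{|x|\le1-\eta}S(x,x)>0$. Choose an integer $P>\max(2,3B/\kappa)$, and put $N=P+2M$.

Our itineraries come from sign sequences $s\in\{-1,1\}^{\mathbb Z}$ all of whose runs (maximal constant blocks) have length $N$ or $N+1$. The tiles are the $Q_i$, and the gates are
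$$I_i=\{x\in\Sigma_i: s_ix\ge0\}.$$

**Step 3. In a minimal chain, no $x_i$ equals $0$.** In each run choose $P$ consecutive indices that have at least $M$ indices of the run on either side. Replace all but the first and last of these $x_i$ by $s_i$. The resulting string is admissible and has action at most $2B$.

By minimality and (R1), the sum of $S(x_i,x_i)$ over the $P$ indices is therefore at most $3B$. So one of them, say $t$, satisfies $|x_t-s_t|<\eta$. Mark one such index in every run.

Let $t<t'$ be consecutive marked indices. Assume $s_t=-1$; the other case is symmetric. Pad $w^+$ with copies of $-1$ on the left and of $1$ on the right, which costs nothing. Since $w^+$ is monotone, we can do this so that it fills the positions $t+1,\dots,t'-1$ and respects the gates. By minimality, the string $x_t,\dots,x_{t'}$ has action at most $J_++3\varepsilon$.

Suppose that $x_i=0$ with $t<i<t'$. Ignoring the gates, use (S3) to lower the action by at least $\mu$. Then add $-1$ at the beginning and $1$ at the end. We obtain a string from $-1$ to $1$ with action at most $J_++5\varepsilon-\mu<J_+$. This is a contradiction.

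**Step 4. Minimal chains are geodesics missing the cone points.** Suppose that $c_i$ contains $p_i$. Let $\lambda$ be the length of the segment of $\Sigma_i$ from $x_i$ to $p_i$. This segment is a shortest path, so
$$S(x_i,x_{i+1})\ge\lambda+S(0,x_{i+1}),\qquad S(x_{i-1},0)\le S(x_{i-1},x_i)+\lambda .$$
Replacing $x_i$ by $0$ thus gives another minimal chain, contrary to Step 3. Likewise $c_i$ misses $p_{i+1}$. By Lemma 5 it misses all other cone points and is a geodesic.

A corner of the chain at $x_i\ne0$ could be cut within the gate, by Lemma 5(c). So the whole chain is a geodesic.

It does not touch $\partial Y$: it would then lie in a boundary line, whereas the signs change. It is not tangent to any $\Sigma_i$, since it would then run into $p_i$. So it meets $\Sigma_i$ only at $x_i$, and it determines its itinerary.

**Step 5. Avoiding $F$.** Write the successive run lengths as $N+b_r$, with $b\in\{0,1\}^{\mathbb Z}$. Let $R\ge1$. Call a word $b_{-R}\dots b_R$ *bad* if some minimal chain with these run lengths has a point over $F$ on an arc $c_i$ whose index $i$ lies in run number $0$. We claim that there are at most $C2^{R}$ bad words, with $C$ independent of $R$.

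Translate so that $i=0$. Fix the sign and length of run $0$, the position of the index $0$ in it, and the point $q\in Q_0$ over $F$. The number of such choices does not depend on $R$. A word is now a pair
$$u=(b_{-1},\dots,b_{-R}),\qquad v=(b_1,\dots,b_R).$$

Two different words $u$ determine the position and the sign of the first difference between their sequences $s_{-1},s_{-2},\dots$. So the lexicographic order on these sequences orders the $2^R$ words $u$ linearly. Order the words $v$ in the same way, using $s_1,s_2,\dots$.

Suppose that $(u,v)$ and $(u',v')$ both occur for minimal chains through $q$, with $u<u'$ and $v<v'$. Then there are indices $i_-<0$ and $i_+>1$ such that the two chains have the same gates strictly between $i_-$ and $i_+$, and
$$x_{i_-}<0<x'_{i_-},\qquad x_{i_+}<0<x'_{i_+}.$$

The two geodesics are distinct, so they cross transversally at $q$. They are in the same order on $\Sigma_{i_-}$ and on $\Sigma_{i_+}$, so they meet at a second point $q'$ between these arcs.

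Their pieces between $q$ and $q'$ use the same gates, so each piece can replace the other. By minimality the pieces have equal length. The replacement then gives a minimal chain with a corner, contrary to Step 4.

Hence each diagonal of the $2^R\times2^R$ array of pairs $(u,v)$ contains at most one pair that occurs. There are fewer than $2^{R+1}$ diagonals, which proves the claim.

We finish with a standard counting argument. Choose $R$ with $C2^R(2/3)^{2R}\le\frac12$. Let $W_j$ be the number of binary words of length $j$ with no bad subword. We show by induction that $W_{j+1}\ge\frac32W_j$. This is clear for $j<2R$. For $j\ge 2R$,
$$W_{j+1}\ge2W_j-C2^RW_{j-2R}\ge\big(2-C2^R(2/3)^{2R}\big)W_j\ge\tfrac32W_j .$$

So the subshift of finite type that forbids the bad words has positive entropy. So does the corresponding subshift of sign sequences, since the runs have bounded length. Its minimal chains avoid all points over $\Delta$, and Lemma 6 applies. ∎

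## 4. Two centres and a third object

Let $1<\alpha_1<2$ and $1\le\alpha_2<2$, so that $\theta_1<\pi$ and $\theta_2\le\pi$. Put
$$m=\lfloor1/(\alpha_1-1)\rfloor,\qquad K=3m+1 .$$
Since $(m+1)(\alpha_1-1)>1$, we have
$$m(\pi-\theta_1)>\theta_1. \tag{3}$$

**Proposition 8.** *Let $X$ carry a Jacobi metric with finitely many singularities, all of order less than 2, among them $a_1,a_2$ as above. The system is chaotic in each of the following cases:*

*(I) $X$ is a closed disc with convex boundary;*

*(II) $X$ is homeomorphic to the plane and is complete as a metric space;*

*(III) $X=S^2\setminus\{a_3\}$, where $a_3$ is a cone point with $K\theta_3<\pi$.*

*Proof.* **Step 1. A covering.** Let $e$ be a shortest path from $a_1$ to $a_2$. In case (III), take it in $S^2$. It is simple, and it misses the boundary and all other cone points.

Cut $X$ open along $e$. The result is an annulus with a boundary circle made of two copies of $e$. Let $H$ be its universal cover, and let $L$ be the boundary line over this circle. Identify $L$ with $\mathbb R$ so that:

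* the deck generator acts by $x\mapsto x+1$;
* the points of $\mathbb Z$ lie over $a_1$, and those of $\frac12+\mathbb Z$ lie over $a_2$;
* $x$ and $-x$ lie over the same point of $e$.

The interior angle of $H$ is $\theta_1$ at points of $\mathbb Z$ and $\theta_2$ at points of $\frac12+\mathbb Z$.

Take two copies $H^+,H^-$ of $H$, and glue the point $x$ of the first line to the point $-x$ of the second. The resulting surface $Y$ is a branched covering of $X$, of local degree 2 at the points of $\frac12\mathbb Z$. On the common line $L$ we use the coordinate from $H^+$.

The deck group of $Y$ contains a translation $\tau$, acting on $L$ by $x\mapsto x+1$. For each $c\in\frac12\mathbb Z$ it also contains an involution $\sigma_c$ that exchanges $H^+$ and $H^-$ and acts on $L$ by $x\mapsto2c-x$.

If $\alpha_2=1$, the metric is smooth at each $c\in\frac12+\mathbb Z$. There $d\sigma_c=-\mathrm{Id}$, so $L$ is a smooth geodesic near $c$.

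**Step 2. Shortest paths exist.** We claim that points $x<y\le x+K$ of $L$ are joined by a shortest path in $H$, and that all these paths lie in a compact set up to translation. In cases (I) and (II) this holds because $H$ is a complete locally compact length space.

In case (III), let $r(x)$ be the distance in the cut sphere from the image of $x$ to $a_3$. Choose shortest paths from $a_3$ to the images of $x$ and $y$, taking the same path if the images agree. By (N) they do not cross. Let $\beta_x,\beta_y$ be their lifts ending at $x,y$.

Then $\beta_y$ lies between $\beta_x$ and $\tau^K\beta_x$. So the directions of $\beta_x$ and $\beta_y$ at $a_3$ differ by at most $K\theta_3<\pi$. By Lemma 5,
$$d_H(x,y)<r(x)+r(y).$$

By continuity and periodicity, the difference is at least some $3\zeta>0$ for all $x\le y\le x+K$. A path from $x$ to $y$ that comes within $\zeta$ of $a_3$ has length at least $r(x)+r(y)-2\zeta$. So almost shortest paths stay away from $a_3$. They have bounded length, and the claim follows.

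**Step 3. A pigeonhole argument.** Measure directions at $0$ in $H$ from the positive half of $L$, so that they lie in $[0,\theta_1]$. Order the points $y$ with $0<|y|\le K$ by listing first $(0,K]$ and then $[-K,0)$, each increasingly.

Suppose that $y$ precedes $y'$. Then the direction of any shortest path from $0$ to $y$ is at most that of any shortest path from $0$ to $y'$. Otherwise the two paths would meet again, by planarity, and this contradicts (N).

For each integer $j$ with $1\le|j|\le K$, choose a shortest path from $0$ to $j$ and call its direction $\varphi_j$. Then
$$0\le\varphi_1\le\dots\le\varphi_K\le\varphi_{-K}\le\dots\le\varphi_{-1}\le\theta_1 .$$
Consequently the $m$ numbers
$$(\varphi_{\nu+2}-\varphi_{\nu-1})+(\varphi_{-(\nu-1)}-\varphi_{-(\nu+2)}),\qquad \nu=2,5,\dots,3m-1,$$
have sum at most $\theta_1$. By (3), one of them is less than $\pi-\theta_1$. Fix that $\nu$. Monotonicity of directions now gives:

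**(∗)** If $y,y'$ both lie in $[\nu-1,\nu+2]$, or both lie in $-[\nu-1,\nu+2]$, then there are shortest paths in $H$ from $0$ to $y$ and to $y'$ whose directions differ by less than $\pi-\theta_1$.

**Step 4. Minimal chains miss the cone points.** Let the tiles be $H^+$ and $H^-$ alternately. The gates are
$$I_i=[j_i,j_i+1]\subset L,\qquad j_i\in\mathbb Z,\qquad j_{i+1}-j_i=\nu+b_i,\qquad b_i\in\{0,1\}.$$
In any chain, $x_{i+1}-x_i\in[\nu-1,\nu+2]\subset[1,K]$. So Step 2 provides the required shortest paths.

Suppose that some $x_i$ in a minimal chain is an integer, and translate it to $0$. Then $x_{i-1}=-y$ and $x_{i+1}=y'$, with $y,y'\in[\nu-1,\nu+2]$.

One of the arcs $c_{i-1},c_i$ lies in $H^-$. Applying $\sigma_0$ to that arc, we obtain two shortest paths in $H^+$ from $0$. Their endpoints are either $y,y'$ or $-y,-y'$. We may assume that they are the paths given by (∗), because replacing an arc by another shortest arc keeps the chain minimal.

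The cone angle of $Y$ at $0$ is $2\theta_1$, and $\sigma_0$ turns directions by $\theta_1$. So the two angles between $c_{i-1}$ and $c_i$ are $\theta_1+\omega$ and $\theta_1-\omega$, with $|\omega|<\pi-\theta_1$. **Both angles are less than $\pi$.**

One of these angles contains the positive half of $L$, and the other contains the negative half. Apply Lemma 5(c) on the side that contains the gate $I_i$. This gives a shorter chain with the same itinerary, a contradiction.

Thus every $x_i$ is interior to its gate. If $x_i$ were a cone point, or a smooth point at which the chain has a corner, one of the two angles there would be less than $\pi$. Lemma 5(c) would again shorten the chain. The interiors of the arcs $c_i$ miss the cone points by Lemma 5.

So every minimal chain is a geodesic missing all cone points. It is nowhere tangent to $L$, since it would then follow $L$ into a cone point. Hence it meets $L$ exactly at the points $x_i$, and it determines its itinerary.

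**Step 5. Newtonian collisions.** If $\alpha_2=1$, the chain might still pass through a smooth point $x_i=j_i+\frac12$ over $a_2$. In that case $\sigma_{x_i}$ reverses the geodesic. Thus $x_{i+r}+x_{i-r}=2x_i$, and hence $j_{i+r}+j_{i-r}=2j_i$, for all $r$. In particular, $b_{i-2}b_{i-1}b_ib_{i+1}$ is a palindrome.

Restrict $b$ to concatenations of the blocks $10$ and $1000$. These form a subshift of positive entropy that contains none of the words $0000$, $0110$, $1001$, $1111$. Its minimal chains avoid all points over $\Delta$, and Lemma 6 applies. ∎

## 5. Proofs of Theorems 1 and 3 and Corollary 4

Theorem 3 is Proposition 8(III), since (1) says that $K\theta_3<\pi$.

Let $E$ be the number of ends and $\mathfrak g$ the genus of $D$. Then
$$2\chi(D)-A=4-4\mathfrak g-2E-\sum_{1\le\alpha_j<2}(2-2/k_j),$$
and each term of the sum lies in $[1,2)$. Let $\mathbf k$ be the list of the $k_j$ in this sum. The table lists all cases with $A\le2\chi(D)$. Any number of weak singularities may be present in each.

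| Case | $\mathfrak g$ | $E$ | $\mathbf k$ | $A=2\chi(D)$? |
|---|---|---|---|---|
| 1 | 1 | 0 | empty | yes |
| 2 | 0 | 0 | $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ | yes |
| 3 | 0 | 1 | $(2,2)$ | yes |
| 4 | 0 | 2 | empty | yes |
| 5 | 0 | 1 | at most one entry | no |
| 6 | 0 | 0 | the spherical case | no |

*Proof of Theorem 1.* The hypothesis can hold only in cases 1–3.

In case 1, apply Proposition 7 with $T=D$.

In case 2, $\mathbf k$ is the signature of a Euclidean orbifold, namely the quotient of a torus by a rotation of order 2, 3, 4 or 6. So there is a covering $T\to S^2$ by a torus with local degree $k_j$ at every point over $a_j$, and no other branching.

The angle over $a_j$ is $k_j\theta_j\le2\pi$. Equality holds exactly when $a_j$ is regularizable, and the lifted metric is then smooth. By hypothesis some singularity is not regularizable, so Proposition 7 applies.

In case 3, hypothesis (a) lets us assume $\alpha_1>1$ and $\alpha_2\ge1$. If the end is a boundary circle, apply Proposition 8(I). If it is a singularity $a$ of order at least 2, then $D\setminus\{a\}$ is complete, and we apply Proposition 8(II). ∎

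*Proof of Corollary 4.* Part 1 follows from Theorem BK if $A>0$, and from Theorem 1(b) if $A=0$.

In part 2, if $A>2\chi(D)$, use Theorem BK. If $A=2\chi(D)<\sum\alpha_j$, some singularity is not regularizable, and Theorem 1(a) applies.

It remains to consider cases 5 and 6. In case 5, $D$ is a disc and $n\le1$, which contradicts $\sum\alpha_j>2$. In case 6, $A<4$ gives $n\le3$, and $\sum\alpha_j>4$ gives $n\ge3$. Then $A<4$ means $\sum1/k_j>1$. If the three orders are equal, they exceed $\frac43$, so $k_j\ge3$ and this cannot happen.

Part 3 follows from Proposition 8(II), since $G\ge2(h-\sup V)|dq|^2$ is complete. ∎

## 6. Proof of Theorem 2

It suffices to construct a suitable metric $G$ that has the form $\lambda_j|dz|^2$ near each $a_j$, where $\lambda_j=f_j|z|^{-\alpha_j}+\text{const}$ with $f_j$ smooth and positive. Indeed, extend the $\lambda_j$ to a smooth positive function $\lambda$ on $D\setminus\Delta$. Then $G$ is the Jacobi metric of $g=G/\lambda$, $V=-\lambda/2$, $h=0$.

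A compact invariant set lying over a flat region has zero entropy. This follows from Ruelle's inequality, since the derivative of the flow grows at most linearly there.

In case 1 we must treat $n=0$, and a flat torus works.

In case 2 we must treat the situation where all singularities are regularizable, so that $\sum\alpha_j=4$. For any orders with sum 4, the flat metric $\prod|z-a_j|^{-\alpha_j}|dz|^2$ is smooth at infinity and gives a non-chaotic system on $S^2$. This also provides the examples mentioned after Theorem 3.

There remain case 3 with both singularities in $\mathbf k$ Newtonian, case 4, and case 5. We construct metrics for which every compact invariant set lies over a flat *core*.

Call a function *escaping* if its restriction to a geodesic never has a local maximum. Such a function has no local maximum on the projection of a compact invariant set.

**Collars.** An *expanding collar* is an annulus with metric $dt^2+b(t,x)^2dx^2$, where $x\in\mathbb R/\mathbb Z$, $b>0$ and $b_t>0$. Along geodesics $\ddot t=bb_t\dot x^2$, so $t$ is escaping.

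A neighbourhood of a smooth strictly convex simple closed curve is an expanding collar in Fermi coordinates. Any two expanding collars can be joined into one: rescale the second by a large constant, and interpolate $b$ with $b_t>0$.

**Cores.**

* In case 5, take the flat disc $|z|^{-\alpha}|dz|^2$, $|z|\le1$. Here $\alpha$ is the order of the singularity in $\mathbf k$, or $0$ if there is none. The same formula continues it by an expanding collar.
* In case 4, take $dt^2+b(t)^2dx^2$ with $b$ even, constant on $[-1,1]$, and $b'>0$ for $t>1$. The core is $\{|t|\le1\}$, with an expanding collar on each side.
* In case 3, take the quotient of the preceding surface by $(t,x)\mapsto(-t,-x)$. Its core is a flat disc with two cone points of angle $\pi$.

**An annulus carrying the weak singularities.** Suppose that there are $l\ge1$ weak singularities, of orders $\alpha'_1,\dots,\alpha'_l$. Put $\omega_i=\pi\alpha'_i/2<\pi/2$, and choose
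$$\max_i\sin\omega_i<r_0<r_1<r_2<r_3<1 .$$

In the flat cone of total angle $2\pi l$, with radial coordinate $r$, take the annulus $r_0<r<2$. Mark $l$ equally spaced points on the circle $r=1$. From the $i$-th point draw the two segments making angles $\pm\omega_i$ with the inward radius. They reach the circle $r=r_0$, and the $l$ wedges they bound are disjoint.

Remove each wedge and glue its two sides. We obtain a flat annulus with cone points of angles $2\pi-\pi\alpha'_i$, as required.

Near the $i$-th seam, let $s$ be the distance along it from the cone point, and let $y$ be the signed distance across it. Then
$$r^2=(s-\cos\omega_i)^2+(|y|+\sin\omega_i)^2,\qquad 0<s<\cos\omega_i .$$
So $r^2$ is strictly convex along all geodesics, including those that cross seams. It is therefore escaping.

On $\{r<r_3\}$, replace $|y|$ in this formula by a smooth positive convex function equal to $|y|$ outside a very small interval. This gives a smooth function $\Phi$, uniformly close to $r^2$, with positive definite Hessian and no critical points. It too is escaping.

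The curves $\{\Phi=r_1^2\}$ and $\{r=3/2\}$ are smooth and strictly convex. Keep the annulus between them, together with thin expanding collars around both curves. After rescaling, join its inner collar to a collar of the core.

**Ends.** If an end is to be a boundary circle, stop the corresponding outermost collar at a level of $t$. This boundary is strictly convex.

If an end is to be a singularity of order $\alpha\ge2$, join the outermost collar to the punctured disc $0<|z|<\frac12$ with metric $c(|z|^{-\alpha}-1)|dz|^2$, for large $c$. The circles $|z|=\text{const}$ have length $2\pi\sqrt{c(|z|^{2-\alpha}-|z|^2)}$, which increases strictly as $|z|$ decreases. So this punctured disc is an expanding collar.

**Conclusion.** Let $Z$ be the projection of a compact invariant set. We work inward from the ends, each time considering the maximum of an escaping function on $Z$.

1. The function $t$ shows that $Z$ misses the outermost collars.
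2. The function $r^2$ shows that $Z$ misses the part $\{r\ge r_2\}$ of the annulus.
3. The function $\Phi$ shows that $Z$ misses the rest of the annulus.
4. The function $t$ shows that $Z$ misses the collar next to the core.

If there are no weak singularities, the first step suffices. So $Z$ lies in the flat core, and the invariant set has zero entropy. ∎
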